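\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ao}{{\mathbf{A}_0}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\Rend}{\mathsf{R}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\src}{\mathsf{s}}
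\newcommand{\rng}{\mathsf{r}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kE}{\tilde{E}}
\newcommand{\kF}{\tilde{F}}
\newcommand{\KP}{\mathrm{KP}_{\CC}}
\newcommand{\Gr}{\Lambda_{\g,\Col}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Crystal limits via unitarity]{Crystal limits of compact quantum groups are higher-rank graph algebras: a proof by unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact, connected, simply connected semisimple Lie group. Matassa and Yuncken proved that the quantized coordinate ring of $K$ has a limit at $q=0$ which is the Kumjian--Pask algebra of a higher-rank graph built from crystals, and that the closure of this limit is the $C^*$-algebra of the graph. We give a short proof of their theorem. The full matrix of coefficients of a module, taken in a crystal basis, converges to a unitary, and the graph algebra relations follow from the fact that its rows and columns have norm one. No $R$-matrices, braidings or string patterns are needed. The proof also covers all compact connected semisimple groups and the torus bundles over their flag varieties.
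\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Crystal limits and graph algebras}

Let $K$ be a compact, connected, simply connected semisimple Lie group with complexified Lie algebra $\g$. Soibelman \cite{Soi} represented the quantized coordinate rings $\cO[K_q]$, $0<q<1$, on a common Hilbert space, so one can ask what becomes of them as $q\to0$. For quantum $\mathrm{SU}(2)$, spheres and projective spaces, Hong and Szyma\'nski \cite{HS} obtained graph algebras. Giselsson \cite{Gis} found a $2$-graph for $\mathrm{SU}(3)$, and Giri and Pal \cite{GP} studied $\mathrm{SU}(n)$ by generators and relations. The general answer is due to Matassa and Yuncken \cite{MY}: the limit $\cO[K_0]$ is the algebra of a higher-rank graph made from the crystals of $\g$.

Their proof extracts commutation relations from the $R$-matrix. They show that a rescaled braiding has a crystal limit, the Cartan braiding, and derive hexagon relations and a partial action of the symmetric group. With these tools they construct the graph and verify the graph algebra relations in an auxiliary universal algebra. Finally, they use string patterns to show that the generators are non-zero.

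Subsequent work has examined the graphs \cite{Mat} and the integral forms \cite{DDP,Dey}. Sims and Yuncken \cite{SY} have given a groupoid model for $\cO[K_0]$, starting from the presentation in \cite{MY} and again using the Cartan braiding. We know of no other proof of the theorem itself.

Here we prove it directly from the decomposition theorem and the tensor product rule for crystal bases, together with the standard uniqueness results for higher-rank graph algebras.

\subsection{Statement of main results}

Let $\cB(\lambda)$ be the crystal with highest weight $\lambda\in\bP^+$ and highest element $b_\lambda$. We say that its elements $b$ have \emph{degree} $\dg(b)=\lambda$. The connected component of $b_\lambda\otimes b_\mu$ in $\cB(\lambda)\otimes\cB(\mu)$ is the \emph{Cartan component}. It is isomorphic to $\cB(\lambda+\mu)$ in a unique way.

\begin{definition}\label{def:product}
The \emph{Cartan product} $ab$ of $a\in\cB(\lambda)$ and $b\in\cB(\mu)$ is the element of $\cB(\lambda+\mu)$ corresponding to $a\otimes b$ if this lies in the Cartan component, and is $0$ otherwise. Thus each $c\in\cB(\lambda+\mu)$ factors uniquely as $c=ab$ with $\dg(a)=\lambda$ and $\dg(b)=\mu$. We call $\Rend_\mu(c)=b$ its \emph{$\mu$-right end}.
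\end{definition}

A family of \emph{colours} is a linearly independent tuple $\Col=(\vartheta_1,\dots,\vartheta_N)$ of dominant weights, with $N\geq1$. Put
\[
 \bP^+_\Col=\sum_k\NN\vartheta_k\cong\NN^N,\qquad
 \rho_\Col=\sum_k\vartheta_k,\qquad
 \cB_\Col=\bigsqcup_{\lambda\in\bP^+_\Col}\cB(\lambda).
\]
Call $c\in\cB_\Col$ \emph{long} if $\dg(c)\in\rho_\Col+\bP^+_\Col$, and in that case write $\Rend(c)=(\Rend_{\vartheta_1}(c),\dots,\Rend_{\vartheta_N}(c))$.

\begin{theorem}[Matassa--Yuncken]\label{thm:graph}
There is a row-finite $N$-graph $\Gr$ without sources, defined as follows. Its vertices are the tuples $\Rend(c)$ with $c\in\cB(\rho_\Col)$. Its paths are the pairs $(v,b)$ with $v=\Rend(c)$ a vertex, $b\in\cB_\Col$ and $cb\neq0$. Degree, source, range and composition are given by
\begin{gather*}
 \dg(v,b)=\dg(b),\qquad \src(v,b)=v,\qquad \rng(v,b)=\Rend(cb),\\
 (v',b')\cdot(v,b)=(v,bb').
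\end{gather*}
Nothing here depends on the choice of $c$.
\end{theorem}

When the colours are the fundamental weights we write $\Lambda_\g$. The main theorem is the following; the algebra $\cO[K_0]$ is defined in Section \ref{sec:ring}.

\begin{theorem}[Matassa--Yuncken]\label{thm:main}
There is a $*$-isomorphism $\cO[K_0]\cong\KP(\Lambda_\g)$. It extends to an isomorphism $C(K_0)\cong C^*(\Lambda_\g)$, where $C(K_0)$ is the norm closure of $\cO[K_0]$.
\end{theorem}

We also prove the version for homogeneous spaces. The notation is explained in Section \ref{sec:flags}.

\begin{theorem}\label{thm:flags}
Let $K$ be any compact connected semisimple Lie group, let $S$ be a proper subset of the simple roots, and let $Y_S\to X_S$ be the canonical torus bundle over the associated flag variety. The lattice $\bP_{K,S}$ has a basis $\Col$ consisting of dominant weights. For any such basis:
\begin{enumerate}
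\item $\cO[Y_{S,0}]\cong\KP(\Gr)$ and $C(Y_{S,0})\cong C^*(\Gr)$, with $\cO[X_{S,0}]$ and $C(X_{S,0})$ corresponding to the gauge-invariant subalgebras;
\item the continuous field $(C(Y_{S,q}))_{0<q<\infty}$ extends to $[0,\infty]$, with fibre $C^*(\Gr)$ at both endpoints.
\end{enumerate}
\end{theorem}

In \cite{MY} the colours are taken to generate the monoid of dominant weights in $\bP_{K,S}$ freely. This is a special case of the above, and is not always possible when $K$ is not simply connected; see Example \ref{ex:PSU3}. Groupoid models for these spaces are given in \cite{SY}.

The idea of the proof is as follows. The algebra $\cO[K_0]$ is generated by the entries $f_b=u_{b,b_\lambda}$ in one column of each of the limit matrices $(u_{b,b'})_{b,b'\in\cB(\lambda)}$. We keep the other columns too. The matrix is unitary, so $\sum_{b'}u_{b,b'}u_{b,b'}^*=1$. Multiply this on the left by $f_c$, where $c$ is long and $cb\neq0$. By the tensor product rule only the term $b'=b_\lambda$ survives, and we get
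\[
 f_cf_bf_b^*=f_c .
\]
This identity takes the place of the $R$-matrix relations. It also reduces the non-vanishing of all the $f_b$ to that of a single one.

The graph, the choice of graph algebra generators, the reduction of convergence to $\mathrm{SU}(2)$ and the final appeal to a uniqueness theorem all come from \cite{MY}. Writing Cartan products as words follows \cite{SY}. What we add is the argument just sketched, a direct proof of the combinatorial Lemma \ref{lem:local}, and the freer choice of colours in Theorem \ref{thm:flags}. No result of \cite{MY} or \cite{SY} is assumed.

\subsection{Structure of the paper}

Section \ref{sec:background} fixes conventions and lists the facts that we quote. In Section \ref{sec:limit} we construct the unitary limits, and in Section \ref{sec:graph} the graph. Theorem \ref{thm:main} is proved in Section \ref{sec:iso} and Theorem \ref{thm:flags} in Section \ref{sec:flags}.

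\section{Background material}\label{sec:background}

\subsection{Quantized enveloping algebras}

Our conventions are those of \cite{MY}. We write $\alpha_i$, $\varpi_i$ and $s_i$ for the simple roots, fundamental weights and simple reflections, and $w_0$ for the longest element of the Weyl group $W$. The weight lattice $\bP$ is the character group of the maximal torus $T$, with pairing $t^\lambda$. The invariant form gives the short roots squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The algebra $\cU_q(\g)$ is defined over $\CC(q)$. The generators $K_i$ are group-like and self-adjoint, and
\begin{align*}
 \Delta(E_i)&=E_i\otimes K_i^{-1}+1\otimes E_i, & E_i^*&=q_iF_iK_i^{-1},\\
 \Delta(F_i)&=F_i\otimes1+K_i\otimes F_i, & F_i^*&=q_i^{-1}K_iE_i .
\end{align*}
All modules are finite-dimensional and of type $1$, and $V(\lambda)$ is the simple module of highest weight $\lambda$. The ring $\Ao\subset\CC(q)$ consists of the functions regular at $q=0$.

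\subsection{Crystal bases}

A \emph{based module} is a module together with a crystal basis $(\cL,\cB)$. We usually refer to it by $\cB$ alone. The Kashiwara operators are $\kE_i$ and $\kF_i$, and $\varepsilon_i(b)$ and $\varphi_i(b)$ are the numbers of times they can be applied to $b$ without giving $0$. Recall that $\varphi_i(b)-\varepsilon_i(b)=\langle\wt(b),\alpha_i^\vee\rangle$. We use the following standard facts; see \cite{Kas} or \cite[Chapters 4 and 5]{HK}.

\begin{enumerate}
\item[(B1)] The module $V(\lambda)$ has a crystal basis $(\cL(\lambda),\cB(\lambda))$. For $w\in W$, exactly one element $b_{w\lambda}\in\cB(\lambda)$ has weight $w\lambda$. Every element of $\cB(\lambda)$ can be reached from $b_\lambda$ by the operators $\kF_i$, and from $b_{w_0\lambda}$ by the operators $\kE_i$.
\item[(B2)] Every based module is isomorphic, as a based module, to a direct sum of the modules in (B1). The summands correspond to the connected components of $\cB$.
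\item[(B3)] A tensor product of based modules has the crystal basis $(\cL\otimes_\Ao\cL',\cB\otimes\cB')$. On $b\otimes b'$, the operator $\kF_i$ acts on the first factor if $\varphi_i(b)>\varepsilon_i(b')$, and $\kE_i$ acts on the first factor if $\varphi_i(b)\geq\varepsilon_i(b')$. In the remaining cases they act on the second factor.
\end{enumerate}

These facts also hold for the subalgebra $\cU_i$ generated by $E_i,F_i,K_i^{\pm1}$, which is $\cU_{q_i}(\mathfrak{sl}_2)$ over $\CC(q)$. A based module restricts to a based $\cU_i$-module whose components are the $i$-strings.

The Cartan product, with $0$ as an absorbing element, is associative. Indeed, both $(ab)c$ and $a(bc)$ vanish unless $a\otimes b\otimes c$ is in the component of the tensor product of the three highest elements, and in that case both are the corresponding element of that component. The element $b_0$ of the trivial crystal is a unit.

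\subsection{The quantized coordinate ring}\label{sec:ring}

Given a based module, lift each $b\in\cB$ to a weight vector $\xi_b\in\cL$. These vectors form an $\Ao$-basis of $\cL$. Define matrix coefficients by
\[
 X\xi_b=\sum_{a\in\cB}m_{a,b}(X)\,\xi_a\qquad(X\in\cU_q(\g)),
\]
and put $M^\cB=(m_{a,b})$. The matrix coefficients span a Hopf $*$-algebra $\cO_q[K]$ over $\CC(q)$. We have $\Delta(m_{a,b})=\sum_c m_{a,c}\otimes m_{c,b}$, and for the lifts $\xi_b\otimes\xi_{b'}$ in a tensor product we have
\begin{equation}\label{eq:mult}
 m_{a\otimes a',\,b\otimes b'}=m_{a,b}\,m_{a',b'} .
\end{equation}
The matrix $M^\cB$ is invertible, and its inverse is obtained by applying the antipode to each entry. For $b\in\cB(\lambda)$, put
\[
 \mathsf f_b=(M^{\cB(\lambda)})_{b,b_\lambda},\qquad
 \mathsf v_b=\big((M^{\cB(\lambda)})^{-1}\big)_{b_\lambda,b}.
\]
Let $\cO_q^\Ao[K]$ be the $\Ao$-algebra generated by all the $\mathsf f_b$ and $\mathsf v_b$.

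For numerical $q>0$, the corresponding complex Hopf $*$-algebra is $\cO[K_q]$. Any given element of $\cO_q[K]$, and any given identity between such elements, can be specialized to $\cO[K_q]$ for all small $q>0$. We suppress this specialization from the notation.

Let $0<q<1$. Restricting matrix coefficients to $\cU_i$ maps $\cO[K_q]$ to $\cO[\mathrm{SU}_{q_i}(2)]$. Composing with the standard representation of the latter \cite{Wor} gives a $*$-representation $\tilde\pi_{i,q}$ on $\ell^2(\NN)$, whose basis we denote by $(\ee_n)_{n\geq0}$. Explicitly, the two-dimensional $\cU_i$-module has crystal $\{b_+,b_-\}$ with lifts $\xi_+$ and $\xi_-=F_i\xi_+$, and its matrix of coefficients is represented by
\begin{equation}\label{eq:SU2}
 \begin{pmatrix}\alpha&-q_i\gamma^*\\ \gamma&\alpha^*\end{pmatrix},
 \qquad \alpha\,\ee_n=\sqrt{1-q_i^{2n}}\;\ee_{n-1},\qquad \gamma\,\ee_n=q_i^n\,\ee_n .
\end{equation}
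There is also a representation $\chi$ on $L^2(T)$, given by $\chi(m_{a,b})=\delta_{a,b}\,z^{\wt(b)}$, where $z^\mu$ is multiplication by the character $\mu$. Fix a reduced word $w_0=s_{i_1}\cdots s_{i_l}$. The \emph{Soibelman representation} on $\Hil=\ell^2(\NN)^{\otimes l}\otimes L^2(T)$ is
\[
 \pi_q=(\tilde\pi_{i_1,q}\otimes\dots\otimes\tilde\pi_{i_l,q}\otimes\chi)\circ\Delta^{(l)} .
\]
The \emph{crystal limit} is $\cO[K_0]=\pi_0(\cO_q^\Ao[K])$, where $\pi_0(x)$ is the norm limit of $\pi_q(x)$ as $q\to0$. The existence of this limit is part of Corollary \ref{cor:limit}.

\subsection{Higher-rank graph algebras}

An \emph{$N$-graph} is a countable category $\Lambda$ with a functor $\dg:\Lambda\to\NN^N$ such that each path of degree $n'+n$ factors uniquely as $e'\cdot e$ with $\dg(e')=n'$ and $\dg(e)=n$. Vertices are identified with paths of degree $0$, and $v\Lambda^n$ is the set of paths of degree $n$ with range $v$. The graph is \emph{row-finite without sources} if each $v\Lambda^n$ is finite and non-empty.

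In that case, $\KP(\Lambda)$ and $C^*(\Lambda)$ are the universal $*$-algebra and $C^*$-algebra with generators $(s_e)_{e\in\Lambda}$ and the following relations:
\begin{enumerate}
\item[(KP1)] the $s_v$, for $v$ a vertex, are mutually orthogonal projections;
\item[(KP2)] $s_{e'}s_e=s_{e'\cdot e}$ if $\src(e')=\rng(e)$;
\item[(KP3)] $s_e^*s_{e'}=\delta_{e,e'}\,s_{\src(e)}$ if $\dg(e)=\dg(e')$;
\item[(KP4)] $s_v=\sum_{e\in v\Lambda^n}s_es_e^*$ for all $v$ and $n$.
\end{enumerate}
The \emph{gauge action} of $\zeta\in\TT^N$ is $s_e\mapsto\zeta^{\dg(e)}s_e$. We quote two results.

\begin{theorem}\label{thm:unique}
Let $\Lambda$ be a row-finite $N$-graph without sources.
\begin{enumerate}
\item \textup{\cite[Theorem 3.4]{KP}} A $*$-homomorphism $\Phi$ from $C^*(\Lambda)$ to a $C^*$-algebra $A$ is injective if $\Phi(s_v)\neq0$ for every vertex $v$ and $\Phi$ intertwines the gauge action with an action of $\TT^N$ on $A$.
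\item \textup{\cite[Proposition 7.3]{ACHR}} The canonical map $\KP(\Lambda)\to C^*(\Lambda)$ is injective.
\end{enumerate}
\end{theorem}

\section{The analytic limit of the matrices of coefficients}\label{sec:limit}

\subsection{Unitary limits}

Consider a family of representations $\sigma_q$ of $\cO[K_q]$ on a fixed Hilbert space $H$. Applying $\sigma_q$ to the entries of $M^\cB$ gives an operator $\sigma_q(M^\cB)$ on $\CC^\cB\otimes H$. We say that $\cB$ has a \emph{unitary limit} if this operator converges in norm to a unitary $U^\cB=(u_{a,b})$ as $q\to0$.

Changing the lifts $\xi_b$ conjugates $M^\cB$ by a matrix over $\Ao$ which equals the identity at $q=0$. Hence neither the existence nor the value of $U^\cB$ depends on the lifts.

\begin{lemma}\label{lem:functorial}
\leavevmode
\begin{enumerate}
\item If $\cB$ and $\cB'$ have unitary limits, then so does $\cB\otimes\cB'$, and
\[
 u_{a\otimes a',\,b\otimes b'}=u_{a,b}\,u_{a',b'} .
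\]
\item Let $\cB$ have components $\cB(\lambda_1),\dots,\cB(\lambda_n)$. Then $\cB$ has a unitary limit if and only if each $\cB(\lambda_j)$ does, and then $U^\cB=\bigoplus_jU^{\cB(\lambda_j)}$. In particular, $u_{a,b}=0$ if $a$ and $b$ lie in different components.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B3) and \eqref{eq:mult}, the limit for $\cB\otimes\cB'$ is the product of unitaries $U^\cB_{13}U^{\cB'}_{23}$ on $\CC^\cB\otimes\CC^{\cB'}\otimes H$. By (B2), the lifts can be chosen to make $M^\cB$ block diagonal with blocks $M^{\cB(\lambda_j)}$.
\end{proof}

\subsection{The limit in rank one}

\begin{lemma}\label{lem:rankone}
Every based module has a unitary limit $U_i$ for the family $\tilde\pi_{i,q}$. If $b$ and $b'$ are the highest and lowest elements of an $i$-string, then $U_i(b\otimes\ee_0)=b'\otimes\ee_0$.
\end{lemma}

\begin{proof}
Only the restriction to $\cU_i$ matters, so we work with based $\cU_i$-modules. The matrix \eqref{eq:SU2} converges in norm to the operator given by
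\[
 b_+\otimes\ee_{n+1}\mapsto b_+\otimes\ee_n,\qquad
 b_+\otimes\ee_0\mapsto b_-\otimes\ee_0,\qquad
 b_-\otimes\ee_n\mapsto b_-\otimes\ee_{n+1}.
\]
This is a bilateral shift, so it is unitary. By Lemma \ref{lem:functorial}(1), the crystal $\{b_+,b_-\}^{\otimes m}$ has a unitary limit, which sends $b_+^{\otimes m}\otimes\ee_0$ to $b_-^{\otimes m}\otimes\ee_0$. The component of $b_+^{\otimes m}$ is a string of $m+1$ elements ending at $b_-^{\otimes m}$. By Lemma \ref{lem:functorial}(2), the claim follows first for a single string and then for every based module.
\end{proof}

\subsection{The limit in higher rank}

From now on, $U^\cB$ and $u_{a,b}$ refer to the Soibelman representation.

\begin{theorem}\label{thm:limit}
Every based module has a unitary limit for the family $\pi_q$. For $b\in\cB(\lambda)$ put $f_b=u_{b,b_\lambda}$. Then:
\begin{enumerate}
\item $f_b=x_b\otimes z^\lambda$ for some operator $x_b$ on $\ell^2(\NN)^{\otimes l}$;
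\item $f_b\neq0$ for $b=b_{w_0\lambda}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the formula for the coproduct, $\pi_q(M^\cB)$ is the product of the matrices $\tilde\pi_{i_1,q}(M^\cB),\dots,\tilde\pi_{i_l,q}(M^\cB)$ and $D=\chi(M^\cB)$, each acting on $\CC^\cB$ and on its own leg of $\Hil$. By Lemma \ref{lem:rankone} it converges to the unitary
\[
 U^\cB=U_{i_1}\cdots U_{i_l}D .
\]
Since $D$ is diagonal with entries $z^{\wt(b)}$, we get (1).

For (2), put $w_k=s_{i_{k+1}}\cdots s_{i_l}$ for $0\leq k\leq l$, and let $k\geq1$. The word is reduced, so $w_k^{-1}\alpha_{i_k}$ is a positive root. Hence $\lambda+w_k^{-1}\alpha_{i_k}$ is not a weight of $V(\lambda)$, and neither is its image $w_k\lambda+\alpha_{i_k}$ under $w_k$. Thus $b_{w_k\lambda}$ is the highest element of its $i_k$-string. The lowest element of this string has weight $s_{i_k}w_k\lambda$, so it is $b_{w_{k-1}\lambda}$. Applying Lemma \ref{lem:rankone} for $k=l,\dots,1$ gives
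\[
 U_{i_1}\cdots U_{i_l}(b_\lambda\otimes\ee_0^{\otimes l})=b_{w_0\lambda}\otimes\ee_0^{\otimes l}.
\]
So $x_b$ fixes $\ee_0^{\otimes l}$ when $b=b_{w_0\lambda}$.
\end{proof}

The last computation is the $q=0$ form of the familiar action of extremal matrix coefficients in Soibelman's representations; compare \cite{KS}.

\begin{corollary}\label{cor:limit}
The limit $\pi_0(x)$ exists for every $x\in\cO_q^\Ao[K]$, and $\cO[K_0]$ is the $*$-algebra generated by the operators $f_b$.
\end{corollary}

\begin{proof}
We have $\pi_q(\mathsf f_b)\to f_b$. Since $\pi_q(M^\cB)^{-1}\to(U^\cB)^{-1}=(U^\cB)^*$, we also have $\pi_q(\mathsf v_b)\to f_b^*$. Scalars in $\Ao$ converge to their values at $0$.
\end{proof}

\section{The Cartan product and the higher-rank graph}\label{sec:graph}

Fix a family of colours $\Col$, and write $\Lambda=\Gr$. By associativity,
\begin{equation}\label{eq:ends}
 \Rend(ac)=\Rend(c)\qquad\text{if $c$ is long, $a\in\cB_\Col$ and $ac\neq0$.}
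\end{equation}
Every long element has a right end of degree $\rho_\Col$. It follows that $\Rend(c)$ is a vertex for every long $c$.

\subsection{Two lemmas on the Cartan product}

\begin{lemma}\label{lem:extreme}
Let $b\in\cB(\lambda)$ with $\lambda\in\bP^+_\Col$.
\begin{enumerate}
\item We have $b_{w_0\mu}\,b\neq0$ for every $\mu\in\bP^+$.
\item If $b_{\vartheta_k}b\neq0$ for all $k$, then $b=b_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is well known. As $\varphi_i(b_{w_0\mu})=0$, every $\kF_i$ acts on the second factor of $b_{w_0\mu}\otimes b$. So this element is connected to $b_{w_0\mu}\otimes b_{w_0\lambda}$. The latter is the only element of weight $w_0(\mu+\lambda)$, and so lies in the Cartan component.

(2) Suppose $b\neq b_\lambda$, and let $\kF_i$ be the first operator in a sequence leading from $b_\lambda$ to $b$. Then $\alpha_i$ occurs in the expansion of $\lambda-\wt(b)$ in simple roots, and $(\lambda,\alpha_i)>0$. Choose a colour $\vartheta$ with $(\vartheta,\alpha_i)>0$, so that $\varphi_i(b_\vartheta)>0$.

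Since $b_\vartheta b\neq0$, some sequence of operators $\kF_j$ leads from $b_\vartheta\otimes b_\lambda$ to $b_\vartheta\otimes b$. All of them must act on the second factor, and by comparing weights, $\kF_i$ is among them. At its first occurrence, $\kF_i$ is applied to an element $b_\vartheta\otimes b'$ such that $\alpha_i$ does not occur in $\lambda-\wt(b')$. Then $\wt(b')+\alpha_i$ is not a weight of $V(\lambda)$, so $\varepsilon_i(b')=0<\varphi_i(b_\vartheta)$. By (B3), $\kF_i$ acts on the first factor, which is a contradiction.
\end{proof}

The next lemma is proved in \cite[\S7]{MY} by means of the Cartan braiding.

\begin{lemma}\label{lem:local}
Let $c$ be long with $\Rend(c)=(c_1,\dots,c_N)$, and let $b\in\cB_\Col$. Then $cb\neq0$ if and only if $c_kb\neq0$ for all $k$. In that case, $\Rend_{\vartheta_k}(cb)=\Rend_{\vartheta_k}(c_kb)$ for all $k$.
\end{lemma}

\begin{proof}
Write $c=a_kc_k$. Then $cb=a_k(c_kb)$, which gives the ``only if'' part and the last assertion.

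For the converse, put $\mu=\dg(c)$ and $\lambda=\dg(b)$. The map $c\otimes b\mapsto a_k\otimes c_k\otimes b$ commutes with the Kashiwara operators, and these operators keep $c_k\otimes b$ within its connected component. So the condition $c_kb\neq0$ depends only on the component of $c\otimes b$ in $\cB(\mu)\otimes\cB(\lambda)$. The same is true of the condition $cb\neq0$. We may therefore assume that $c\otimes b$ is killed by every $\kE_i$. Then (B3) forces $c=b_\mu$, so $c_k=b_{\vartheta_k}$. Lemma \ref{lem:extreme}(2) now gives $b=b_\lambda$, and hence $cb\neq0$.
\end{proof}

\subsection{Construction of the graph}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Lemma \ref{lem:local}, the condition $cb\neq0$ and the vertex $\Rend(cb)$ depend only on $v=\Rend(c)$ and $b$. Moreover, any long $c$ with $\Rend(c)=v$ may be used to compute them.

Let $(v,b)$ be a path with range $v'=\Rend(cb)$. Using $cb$ to represent $v'$, we see that $(v',b')$ is a path if and only if $cbb'\neq0$. This holds if and only if $bb'\neq0$ and $(v,bb')$ is a path, and then both paths have range $\Rend(cbb')$. So composition is well defined. It is associative because the Cartan product is, and the identities are the paths $(v,b_0)$.

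Now let $(v,b'')$ be a path of degree $\lambda+\lambda'$, and let $b''=bb'$ be the unique factorization with degrees $\lambda$ and $\lambda'$. Since $cbb'\neq0$, the pair $(v,b)$ is a path, and $(\Rend(cb),b')\cdot(v,b)$ is the unique factorization of $(v,b'')$ with these degrees.

There are finitely many paths of each degree, so $\Lambda$ is row-finite. Finally, let $v=\Rend(c)$ with $c\in\cB(\rho_\Col)$, and let $\lambda\in\bP^+_\Col$. By Lemma \ref{lem:extreme}(1), $b_{w_0\lambda}c\neq0$. Factor this element as $c'b$ with $\dg(c')=\rho_\Col$ and $\dg(b)=\lambda$. By \eqref{eq:ends}, the path $(\Rend(c'),b)$ has range $v$. So there are no sources.
\end{proof}

\section{The crystal limit as a higher-rank graph algebra}\label{sec:iso}

\subsection{Three relations}

We keep the colours $\Col$ fixed and adopt the convention $f_0=0$. Note that $f_{b_0}=1$.

\begin{proposition}\label{prop:relations}
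The operators $f_b$ satisfy:
\begin{enumerate}
\item[(R1)] $f_af_b=f_{ab}$ for all $a\in\cB(\mu)$, $b\in\cB(\lambda)$ and $\lambda,\mu\in\bP^+$;
\item[(R2)] $\sum_{b\in\cB(\lambda)}f_b^*f_b=1$ for all $\lambda\in\bP^+$;
\item[(R3)] $f_cf_bf_b^*=f_c$ whenever $c$ is long, $b\in\cB_\Col$ and $cb\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:functorial}, $f_af_b=u_{a\otimes b,\,b_\mu\otimes b_\lambda}=f_{ab}$. Relation (R2) is the $(b_\lambda,b_\lambda)$ entry of $U^*U=1$, where $U=U^{\cB(\lambda)}$.

For (R3), put $\mu=\dg(c)$ and $\lambda=\dg(b)$. The $(b,b)$ entry of $UU^*=1$ gives
\[
 f_c=\sum_{b'\in\cB(\lambda)}f_c\,u_{b,b'}u_{b,b'}^*
    =\sum_{b'\in\cB(\lambda)}u_{c\otimes b,\,b_\mu\otimes b'}\,u_{b,b'}^* .
\]
The element $c\otimes b$ is in the Cartan component, so by Lemma \ref{lem:functorial}(2) a term vanishes unless $b_\mu b'\neq0$. This condition implies $b_{\vartheta_k}b'\neq0$ for all $k$ by Lemma \ref{lem:local}, and hence $b'=b_\lambda$ by Lemma \ref{lem:extreme}(2). The remaining term is $f_cf_bf_b^*$.
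\end{proof}

\subsection{Projections}

For $b\in\cB_\Col$ and a vertex $v$, define
\[
 P_b=f_b^*f_b,\qquad Q_v=\sum_{c\in\cB(\rho_\Col),\ \Rend(c)=v}P_c .
\]

\begin{lemma}\label{lem:projections}
Let $\lambda\in\bP^+_\Col$ and $b,b'\in\cB(\lambda)$.
\begin{enumerate}
\item The operator $f_b$ is a non-zero partial isometry, and
\[
 f_bf_{b'}^*=\delta_{b,b'}\sum_{v:\,(v,b)\in\Lambda}Q_v .
\]
\item The $Q_v$ are mutually orthogonal non-zero projections.
\item For every vertex $v$, we have $Q_v=\sum_xP_x$, summed over all $x\in\cB(\rho_\Col+\lambda)$ with $\Rend(x)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ range over $\cB(\rho_\Col)$. If $cb=0$ then $f_cf_b=0$ by (R1). So (R2) and (R3) give
\[
 f_bf_b^*=\sum_cf_c^*f_cf_bf_b^*=\sum_{c:\,cb\neq0}P_c=\sum_{v:\,(v,b)\in\Lambda}Q_v ,
\]
and consequently
\[
 f_bf_b^*f_b=\sum_{c:\,cb\neq0}f_c^*f_cf_b=\sum_cf_c^*f_cf_b=f_b .
\]
Thus the $P_b$, for $b\in\cB(\lambda)$, are projections. By (R2) they sum to $1$, so they are mutually orthogonal. Hence $f_bf_{b'}^*=f_bP_bP_{b'}f_{b'}^*=0$ for $b\neq b'$.

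Next take $c=b_{w_0\rho_\Col}$. Then $cb\neq0$ by Lemma \ref{lem:extreme}(1), so $f_cf_bf_b^*=f_c$. This is non-zero by Theorem \ref{thm:limit}(2), so $f_b\neq0$. We have proved (1), and (2) follows by taking $\lambda=\rho_\Col$.

For (3), let $c\in\cB(\rho_\Col)$ and let $a$ range over $\cB(\lambda)$. By (R2) and (R1),
\[
 P_c=\sum_af_c^*f_a^*f_af_c=\sum_{a:\,ac\neq0}P_{ac}.
\]
Now sum over all $c$ with $\Rend(c)=v$, and use unique factorization and \eqref{eq:ends}.
\end{proof}

\subsection{The isomorphism}

Let $\cO_\Col$ be the $*$-algebra generated by the $f_b$ with $b\in\cB_\Col$. For a path $e=(v,b)$, put $S_e=f_b^*Q_v\in\cO_\Col$. In particular, $S_v=Q_v$.

By Theorem \ref{thm:limit}(1), translation on $L^2(T)$ induces an action $\tau$ of $T$ on $\cO_\Col$ and on its closure, with $\tau_t(f_b)=t^{\dg(b)}f_b$.

\begin{theorem}\label{thm:general}
The assignment $s_e\mapsto S_e$ defines $*$-isomorphisms
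\[
 \KP(\Gr)\cong\cO_\Col,\qquad C^*(\Gr)\cong\overline{\cO_\Col}.
\]
They carry the gauge-invariant subalgebras onto the $\tau$-invariant subalgebras.
\end{theorem}

\begin{proof}
We first check the relations. Relation (KP1) is Lemma \ref{lem:projections}(2). For paths $e=(v,b)$ and $e'=(v',b')$ of equal degree, Lemma \ref{lem:projections}(1) gives
\[
 S_e^*S_{e'}=Q_vf_bf_{b'}^*Q_{v'}=\delta_{b,b'}\,\delta_{v,v'}\,Q_v ,
\]
which is (KP3). Next, by (R1),
\[
 S_eS_e^*=f_b^*Q_vf_b=\sum_{c\in\cB(\rho_\Col),\ \Rend(c)=v}P_{cb}.
\]
Sum this over all paths $e$ of degree $\lambda$ with a given range $w$. By unique factorization, each $x\in\cB(\rho_\Col+\lambda)$ with $\Rend(x)=w$ occurs exactly once as $cb$, and no other elements occur. By Lemma \ref{lem:projections}(3) the total is $Q_w$, which is (KP4).

In particular $S_eS_e^*\leq Q_{\rng(e)}$, so $Q_{\rng(e)}S_e=S_e$. If $e'=(\rng(e),b')$ is a path, it follows that
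\[
 S_{e'}S_e=f_{b'}^*S_e=(f_bf_{b'})^*Q_v=S_{(v,bb')},
\]
which is (KP2).

We thus obtain a $*$-homomorphism $\Phi:C^*(\Lambda)\to\overline{\cO_\Col}$. For $b\in\cB_\Col$, Lemma \ref{lem:projections}(1) gives
\[
 f_b^*=f_b^*f_bf_b^*=\sum_{v:\,(v,b)\in\Lambda}S_{(v,b)} .
\]
So $\Phi$ maps the image of $\KP(\Lambda)$ onto $\cO_\Col$, and $\Phi$ is surjective.

Finally, $\tau_t(S_e)=t^{-\dg(e)}S_e$. Hence $\tau$ factors through the homomorphism $T\to\TT^N$, $t\mapsto(t^{-\vartheta_k})_k$, which is onto because the colours are linearly independent. The map $\Phi$ intertwines the gauge action with the resulting action of $\TT^N$, and $\Phi(s_v)=Q_v\neq0$. Theorem \ref{thm:unique} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the fundamental weights as colours. Then $\cO_\Col=\cO[K_0]$ by Corollary \ref{cor:limit}, and Theorem \ref{thm:general} applies.
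\end{proof}

\section{Flag varieties and continuous fields}\label{sec:flags}

Now let $K$ be any compact connected semisimple Lie group. We apply the preceding sections to its universal cover $\widetilde K$. Let $\bP_K\subseteq\bP$ be the weight lattice of $K$, which has finite index. For a proper subset $S$ of the simple roots, put
\[
 \bP_{K,S}=\{\lambda\in\bP_K\mid(\lambda,\alpha)=0\text{ for all }\alpha\in S\},
 \qquad \bP^+_{K,S}=\bP_{K,S}\cap\bP^+ .
\]
The flag variety is $X_S=K/K_S$, where $K_S$ is the compact Levi subgroup determined by $S$. The torus bundle is $Y_S=K/K_S^0$, where $K_S^0$ is the semisimple part of $K_S$. For $S=\emptyset$ we have $Y_S=K$.

For $q>0$, the algebra $C(Y_{S,q})\subseteq C(\widetilde K_q)$ is the closed span of the matrix coefficients $X\mapsto\phi(X\xi)$, where $\phi$ is a linear functional and the vector $\xi$ has weight in $\bP_{K,S}$ and is killed by $E_i$ and $F_i$ for $\alpha_i\in S$. As in \cite{MY}, $\cO[Y_{S,0}]$ is the $*$-algebra generated by the $f_b$ with $\dg(b)\in\bP^+_{K,S}$, and $\cO[X_{S,0}]$ is its $\tau$-invariant subalgebra. Their closures are $C(Y_{S,0})$ and $C(X_{S,0})$.

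\subsection{The choice of colours}

\begin{proof}[Proof of Theorem \ref{thm:flags}(1)]
We first find a dominant basis. The lattice $\bP_{K,S}$ has finite index in $\bigoplus_{\alpha_i\notin S}\ZZ\varpi_i$. Let $\vartheta_1$ be the least positive multiple of $\sum_{\alpha_i\notin S}\varpi_i$ that it contains. This vector is primitive, so it extends to a basis. Adding a large multiple of $\vartheta_1$ to the other basis vectors makes them dominant.

Now let $\Col$ be any dominant basis. Clearly $\cO_\Col\subseteq\cO[Y_{S,0}]$. Conversely, let $b\in\cB(\lambda)$ with $\lambda\in\bP^+_{K,S}$. As $\lambda$ is an integer combination of the colours, we have $n\rho_\Col+\lambda\in\bP^+_\Col$ for large $n$. By (R2) and (R1),
\[
 f_b=\sum_{a\in\cB(n\rho_\Col)}f_a^*f_{ab}\in\cO_\Col .
\]
So $\cO[Y_{S,0}]=\cO_\Col$, and Theorem \ref{thm:general} applies. Averaging over $T$ shows that $\cO[X_{S,0}]$ is dense in the invariant part of $C(Y_{S,0})$.
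\end{proof}

\begin{example}\label{ex:PSU3}
Let $K=\mathrm{PSU}(3)$ and $S=\emptyset$. The monoid $\bP^+_{K,S}$ has three indecomposable elements, namely $3\varpi_1$, $\varpi_1+\varpi_2$ and $3\varpi_2$, so no linearly independent family generates it. However, $\Col=(\varpi_1+\varpi_2,\,3\varpi_1)$ is a basis of the root lattice. Thus $C(K_0)$ is still the $C^*$-algebra of a $2$-graph.
\end{example}

\subsection{The continuous field}

This last step follows the outline in \cite[\S9]{MY}, and uses two known facts about positive $q$. First, the algebras $C(Y_{S,q})$, $0<q<\infty$, form a continuous field with fibre $C(Y_S)$ at $q=1$, in which matrix coefficients depending continuously on $q$ are continuous sections; see \cite[Theorem 1.2]{NT1} and \cite[\S5]{NT2}. Second, $\pi_q$ is faithful on $C(\widetilde K_q)$ for $0<q<1$; see \cite{Soi,KS}.

\begin{proof}[Proof of Theorem \ref{thm:flags}(2)]
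Declare a section $(x_q)_{q\geq0}$, with $x_0\in C(Y_{S,0})$, to be continuous if it is continuous on $(0,\infty)$ and $\pi_q(x_q)\to x_0$ in norm as $q\to0$. These sections form a $*$-algebra. Since $\pi_q$ is isometric, their norms are continuous functions of $q$, and they are closed under local uniform approximation.

Using cut-off functions, we see that their values fill every fibre with $q>0$. For $\dg(b)\in\bP^+_{K,S}$, the specializations of $\mathsf f_b$ lie in $C(Y_{S,q})$ and depend continuously on small $q>0$. After a cut-off they give a continuous section with value $f_b$ at $0$. So the values at $0$ are dense in $C(Y_{S,0})\cong C^*(\Gr)$, and we have a continuous field on $[0,\infty)$.

For $q\neq1$, the formulas $K_i\mapsto K_i$, $E_i\mapsto E_i^*$, $F_i\mapsto F_i^*$ define a Hopf $*$-isomorphism $\cU_{1/q}(\g)\to\cU_q(\g)$, as one checks on the defining relations. It depends continuously on $q$, respects each $\cU_i$, and changes the sign of weights. It therefore identifies $C(Y_{S,q})$ with $C(Y_{S,1/q})$, compatibly with continuous sections. The same construction then supplies the fibre at $\infty$.
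\end{proof}

\end{document}
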